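# Tetracritical and higher multicritical scaling limits of spin-$S$ quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

For every spin $S\ge3/2$ we construct nearest-neighbour chains with an exactly located point at which $2S+1$ phases merge. We prove that near this point the finite-size spectrum converges, level by level, to that of the Landau-Ginzburg field theory with any prescribed potential of degree $4S+2$. The spin and the range of the interaction stay fixed, and the lattice couplings are explicit. For $S=3/2$ the limit is the $\Phi^8$ theory. If Zamolodchikov's identification of its tetracritical point is assumed, the conformal anomaly $4/5$ and the dimensions $1/20$ and $2/15$ follow exactly.

&nbsp;

The unitary conformal field theories with $c<1$ form the minimal series [1]
$$c=1-\frac{6}{(K+2)(K+3)},\qquad K=1,2,\dots \tag{1}$$
Their standard lattice realizations are the RSOS models and the associated anyonic chains [2], whose states obey constraints. Zamolodchikov [3] identified the $K$-th theory with the highest multicritical point of a scalar field with an even potential of degree $2K+2$. This identification has numerical and renormalization-group support [4], but is not a theorem.

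Sen [5] proposed on this basis that the spin-$S$ chains
$$H_{[S]}=\sum_x\Big[\tfrac12(S^z_x-S^z_{x+1})^2+\gamma S^x_x+\sum_{j=1}^{[S]}a_{2j}(S^z_x)^{2j}\Big] \tag{2}$$
realize (1) with $K=2S$. The proposal rests on the unproved premise that a spin $S$ can produce a Landau-Ginzburg potential of degree $4S+2$.

For $S=3/2$, Malvezzi [6] studied up to 11 sites and estimated $c\approx0.76$, with dimensions $0.052$ and $0.130$. Xavier et al. [7] later found that the multicritical signal disappears when one matrix element of $S^x$ is slightly reduced. Such sensitivity is to be expected. The minimal model has $2S$ even relevant operators, while (2) has only $[S]+1$ couplings, which is fewer when $S\ge3/2$.

Other constructions of scalar field theories use large spins or oscillators [8], growing blocks of Ising spins [9], interactions of growing range [10], or continuum Bose gases [11].

In this work we prove the premise of Sen's proposal for every $S\ge3/2$, in a family of nearest-neighbour spin-$S$ chains with more couplings than (2). We regard the spin as a boson with a $(2S+1)$-body hard core. At low density the hard core acts as a weak interaction of degree $4S+2$, and a small pair-creation term makes the boson relativistic.

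The crossover caused by pair creation was studied for two-body forces by Damle and Sachdev [12]. Replacing a hard core by its scattering energy is an idea from the dilute Bose gas [13], and our use of a corrector follows homogenization theory [14]. Here the lower-order couplings are built into the hard-core constraint itself, which makes stability automatic.

Put $n=2S+1\ge4$. Let $b$ be the annihilation operator of an oscillator, represented by $d/dz$ on Bargmann space. For a monic complex polynomial $p$ of degree $n$, the space $\ker p(b)$ has dimension $n$. We take it as the space of one spin, and let $A$ be the restriction of $b$ to it.

If $p$ has distinct roots $z_i$, then $A=\mathrm{diag}(z_i)$ in a basis with Gram matrix $e^{\bar z_iz_j}$. If $p=z^4$, then $A$ is the $4\times4$ matrix with $1,\sqrt2,\sqrt3$ just above the diagonal. On a ring of $L$ sites define
$$H=\sum_{x=1}^L\Big[(A_x-A_{x+1})^\dagger(A_x-A_{x+1})+\frac{\kappa^2+m^2}{2}A_x^\dagger A_x-\frac{\kappa^2-m^2}{4}\big(A_x^2+A_x^{\dagger2}\big)\Big]. \tag{3}$$
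Up to one-site terms, the bond term is a sum of two exchanges like the one in (2), one for each Hermitian component of $A$.

First we locate the multicritical point. The mechanism is that of factorized ground states in anisotropic chains [15].

**Proposition.** *For $\kappa=m=0$ the ground space of (3) consists of the functions $f(z_1+\dots+z_L)$ with $p(d/dz)f=0$.*

*Proof.* Here $H\ge0$, and $H\Psi=0$ means that all first derivatives of $\Psi$ agree. So $\Psi$ is a function of $z_1+\dots+z_L$, and the constraint on each site becomes $p(d/dz)f=0$. ∎

Along the line $p=\prod_{j=-S}^S(z-tj)$ there are therefore $2S+1$ product ground states, with $\langle A\rangle=tj$. At $t=0$ every ground state has at most $2S$ quanta, uniformly spread, so all of them give the same state as $L\to\infty$. The phases thus merge at
$$p=z^n,\qquad \kappa=m=0 .$$
For $S=3/2$ this is a point where four phases merge. The relativistic theories appear as we approach it along suitable curves.

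To describe them, fix a real polynomial $P$ of degree $2n=4S+2$ with leading coefficient $\lambda>0$. On a circle of length $R$ put $\nu_j=\sqrt{1+(2\pi j/R)^2}$ and
$$\Phi(y)=\sum_{j\in\mathbb Z}\frac{c_je^{2\pi ijy/R}+\text{h.c.}}{\sqrt{2R\nu_j}},\qquad H_f=\sum_j\nu_jc_j^\dagger c_j .$$
The Landau-Ginzburg Hamiltonian is
$$H_P=H_f+V-\frac1\pi\sum_{l\ge1}\frac{K_1(lR)}{l},\qquad V=\int_0^R:\!\big(e^{z_R\partial^2/2}P\big)(\Phi(y))\!:dy, \tag{4}$$
where $z_R=\pi^{-1}\sum_{l\ge1}K_0(lR)$ and $\partial$ differentiates the polynomial. The Bessel sums are the usual finite-volume terms of a theory normal ordered on the infinite line [16]. We define $H_P$ as a form sum. It is bounded below and has discrete spectrum $\mathcal E_0(R)\le\mathcal E_1(R)\le\dots$ [17].

We now choose the lattice couplings as functions of a small $\kappa>0$. Write $\Delta_k=2-2\cos k$ and $I[f]=\int_{-\pi}^\pi f(k)\,dk/2\pi$. Set
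$$G=\int_{[-\pi,\pi]^{n-1}}\frac{d^{n-1}k/(2\pi)^{n-1}}{\Delta_{k_1}+\dots+\Delta_{k_{n-1}}+\Delta_{k_1+\dots+k_{n-1}}},\qquad g=\frac1{n!\,G},\qquad m^2=\frac{g\,\kappa^{n-1}}{2^n\lambda}. \tag{5}$$
The integral is finite because $n\ge4$, and $m$ is proportional to $\kappa^S\ll\kappa$. Next define
$$s_k=\sqrt{\frac{\Delta_k+m^2}{\Delta_k+\kappa^2}},\qquad \omega_k=s_k(\Delta_k+\kappa^2),$$
$$\tau=\tfrac12I[1-s],\qquad w=\frac1{2\kappa}I\Big[\frac{(1-s)^2}{s}\Big],\qquad D=w^{n+1}.$$
One has $\tau=O(\kappa)$ and $w=\frac1{2\pi}\log(\kappa/m)+O(1)$.

The polynomial $e^{-w\partial^2/2}P$ is at least $-O(w^n)$ on the real axis, so adding $D$ makes it positive for small $\kappa$. Choosing one root from each conjugate pair gives a monic $q$ of degree $n$ with
$$\lambda|q(y)|^2=\big(e^{-w\partial^2/2}P\big)(y)+D\qquad(y\in\mathbb R). \tag{6}$$
Finally put
$$q_\kappa(z)=(\kappa/2)^{n/2}q\big(\sqrt{2/\kappa}\,z\big),\qquad p=e^{-\tau\partial^2/2}q_\kappa . \tag{7}$$
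These couplings do not depend on $L$, and $p\to z^n$ as $\kappa\to0$.

If $n$ and $P$ are both even, the right side of (6) is also positive on the imaginary axis. Factorizing it as a polynomial in $y^2$, we then take $q$ even. In that case $H$ commutes with the parity $\prod_x(-1)^{b_x^\dagger b_x}$.

**Theorem.** *Let $S\ge3/2$, and let $E_0(L)\le E_1(L)\le\dots$ be the eigenvalues of (3) with the couplings (5)–(7). Put*
$$e_\infty=\tfrac12I[\omega]-1-\tfrac14(\kappa^2+m^2)+\kappa m^2D .$$
*For every $R>0$ and every $j$, if $\kappa\to0$ with $L=R/m+O(1)$, then*
$$\frac{E_j(L)-Le_\infty}{\kappa m}\longrightarrow\mathcal E_j(R). \tag{8}$$
*If $n$ and $P$ are even, this holds in each parity sector separately.*

The sound velocity is therefore $\kappa$. For $S=3/2$, the integral $G$ is one eighth of Watson's body-centred cubic integral [18], and (5) becomes
$$m^2=\frac{\pi^3\kappa^3}{12\,\lambda\,\Gamma(1/4)^4}.$$

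We prove (8) by matching upper and lower variational bounds. Write $\eta=\kappa m$ and $\ell=\log(1/\kappa)$. By (5), $L\kappa^n$ is of order $\eta$. The notation $X\lesssim Y$ means $X\le C\ell^CY$, with $C$ independent of $\kappa$. The exponent $\delta>0$ may decrease from line to line.

*Gaussian facts.* We represent Fock space as $L^2(\mu)$, with $\mu$ Gaussian and the vacuum equal to $1$. Let $\mathcal N$ be the number operator and $\nabla$ the gradient in standard Gaussian coordinates. A polynomial of degree $d$ means an element of the Wiener chaoses of order at most $d$.

For such a polynomial $Z$, a real number $\rho$ and a real function $U$, we use the standard relations [17,19]
$$\|(\mathcal N+1)^\rho Zf\|\le C\|Z\|\,\|(\mathcal N+1)^{\rho+d/2}f\|, \tag{9}$$
$$\mu\big(|Z|>t\|Z\|\big)\le C\exp(-t^{2/d}/C), \tag{10}$$
$$\|\nabla^jf\|^2=\langle f,\mathcal N(\mathcal N-1)\cdots(\mathcal N-j+1)f\rangle, \tag{11}$$
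$$\langle f,Uf\rangle\le2\langle f,\mathcal Nf\rangle+\|f\|^2\log\int e^Ud\mu . \tag{12}$$
The constants depend only on $d$ and $\rho$. Inequality (12) is a form of Gross's logarithmic Sobolev inequality.

We also use Nelson's theorem that $e^{-tV}$ is integrable for all $t>0$ [17]. Together with (12), it shows that the negative part of $V$ has relative form bound zero with respect to $H_f$.

The polynomials in finitely many modes form a core $\mathcal D$ for the form of $H_f+V$. Indeed, truncation shows that bounded functions are dense in the form domain. A bounded $f$ in that domain is the form limit of $e^{-tH_f}f$, by dominated convergence. By (9), $e^{-tH_f}f$ is in turn the form limit of its spectral truncations, which lie in $\mathcal D$.

*The free boson.* The Hilbert space of the chain is the subspace
$$\mathcal K=\{\Psi:\ p(b_x)\Psi=0\ \text{for all }x\}$$
of the Fock space of $L$ oscillators. Since (3) is normal ordered, its quadratic form is the restriction to $\mathcal K$ of the same expression with $b_x$ in place of $A_x$.

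Write $b=(\varphi+i\pi)/\sqrt2$ and, in Fourier space, $c_k=(s_k\varphi_k+i\pi_k)/\sqrt{2s_k}$. That expression equals
$$H_0+\tfrac12\sum_k\omega_k-L\big(1+\tfrac14(\kappa^2+m^2)\big),\qquad H_0=\sum_k\omega_kc_k^\dagger c_k . \tag{13}$$
From now on the vacuum and $\mathcal N$ refer to the $c_k$. We have $\eta\mathcal N\le H_0\le5\mathcal N$. Decompose
$$b_x=\xi_x+a_x,\qquad \xi_k=\frac{1-s_k}{\sqrt2}\varphi_k,\qquad a_k=\sqrt{s_k}\,c_k .$$
The $\xi_x$ are multiplication operators, and
$$H_0=\sum_k(\Delta_k+\kappa^2)a_k^\dagger a_k,\qquad 0\le1-s_k\le\frac{\kappa^2}{\Delta_k+\kappa^2}. \tag{14}$$

Call a mode *soft* if $|k|\le k_0=\kappa^{1/2}$, and *hard* otherwise. Let $\tilde\xi_x$ be the soft part of $\xi_x$. Let $h_x$ and $H_h$ be the hard parts of $a_x$ and $H_0$. By (14),
$$\|\xi_x\|^2\lesssim\kappa,\qquad \|\xi_x-\tilde\xi_x\|^2\le C\kappa^4/k_0^3=C\kappa^{5/2}. \tag{15}$$
We identify the soft mode $k=2\pi j/L$ with the continuum mode $j$. The effective potential will be
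$$W=\frac g\eta\sum_x|r_x|^2\ge0,\qquad r_x=q_\kappa(\tilde\xi_x).$$

**Lemma 1.** *One has $\|W-mLD-V\|=O(\kappa^\delta)$, and*
$$\tfrac12\sum_k\omega_k-\tfrac L2I[\omega]=-\frac\eta\pi\sum_{l\ge1}\frac{K_1(lR)}l+O(\kappa^\delta\eta).$$

*Proof.* For even $f$, Poisson summation gives
$$L^{-1}\sum_kf(k)-I[f]=2\sum_{l\ge1}\hat f(lL),\qquad \hat f(x)=I[fe^{ikx}].$$
In the upper half of the periodic $k$-strip, $\omega$ and $s^{\pm1}$ have a single cut. It lies at $k=iy$, with $y=2\,\mathrm{arsinh}(mv/2)$ and $1\le v\le\kappa/m$. Deforming the contour gives, for $x\ge2$,
$$\hat\omega(x)=-\frac1\pi\int|\omega|e^{-xy}dy,\qquad \widehat{s^{\pm1}}(x)=\mp\frac1\pi\int|s|^{\pm1}e^{-xy}dy .$$
For $v\le\kappa^{-1/4}$ we have, up to factors $1+O(\kappa^\delta)$,
$$|\omega|=\eta\sqrt{v^2-1},\qquad |s|=\frac m\kappa\sqrt{v^2-1},\qquad Ly=Rv .$$
Larger $v$ contribute exponentially little. The remaining integrals are those for $K_1(lR)/(lR)$ and $K_0(lR)$. This proves the second claim. With (15), it also shows that $\tilde\Phi_x=\sqrt{2/\kappa}\,\tilde\xi_x$ has variance $w+z_R+O(\kappa^\delta)$.

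By (5)–(7),
$$W-mLD=m\sum_x\big(e^{-w\partial^2/2}P\big)(\tilde\Phi_x)=m\sum_x:\!\tilde P(\tilde\Phi_x)\!:\,,$$
where the coefficients of $\tilde P$ are within $O(\kappa^\delta)$ of those of $e^{z_R\partial^2/2}P$.

The soft mode $j$ of $\tilde\Phi$ has variance $\sigma_j=(1-s_k)^2/(2\kappa Ls_k)$. This satisfies $\sigma_j\le C/(1+|j|)$, and it equals $(1+O(\kappa^\delta))/(2R\nu_j)$ for $|j|\le\kappa^{-1/4}$. Since $2nk_0<2\pi$, the sum over $x$ imposes exact momentum conservation. Hence $m\sum_x:\!\tilde\Phi_x^d\!:$ has kernel $mL\prod_i\sigma_{j_i}^{1/2}$ on $j_1+\dots+j_d=0$.

On this set, the sum of $\prod_i(1+|j_i|)^{-1}$ over $\max_i|j_i|>J$ is $O(J^{-1}\log^dJ)$, because at least two indices are large. Taking $J=\kappa^{-1/4}$ shows that the kernel is within $O(\kappa^\delta)$ of the continuum kernel in $\ell^2$. ∎

By (13) and Lemma 1, it remains to prove the following. *The $j$-th eigenvalue of the form $H_0/\eta-mLD$ on $\mathcal K$ tends to the $j$-th eigenvalue of $H_f+V$.*

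*The constraint.* The next lemma shows that only two terms of $p(b_x)$ matter.

**Lemma 2.** *Let $T_x=p(b_x)-r_x-h_x^n$. Then*
$$\sum_x\|(\mathcal N+1)^{-n}T_xf\|^2\le C\kappa^\delta\langle f,(H_0+\eta)f\rangle, \tag{16}$$
$$\sum_x\|(\mathcal N+1)^{-n}p'(b_x)f\|^2\lesssim\kappa^{-1}\langle f,(H_0+\eta)f\rangle. \tag{17}$$

*Proof.* The commutator $[a_x,\xi_x]=\tau_L=(2L)^{-1}\sum_k(1-s_k)$ is a number. Moving the $a_x$ to the right therefore gives
$$p(b_x)=\sum_{j=0}^n\frac1{j!}\,\hat p^{(j)}(\xi_x)\,a_x^j,\qquad \hat p=e^{\tau_L\partial^2/2}p=e^{(\tau_L-\tau)\partial^2/2}q_\kappa . \tag{18}$$
Since $s_k$ has bounded variation, $|\tau_L-\tau|\le C/L=O(\kappa^{3/2})$. The coefficients of $q$ are $\lesssim1$, so (15) yields
$$\|\hat p^{(j)}(\xi_x)\|^2\lesssim\kappa^{n-j},\qquad \|\hat p(\xi_x)-r_x\|^2=O(\kappa^{n+\delta}). \tag{19}$$

Let $a_x^j[\mathcal A]$ be the part of $a_x^j$ whose momenta lie in a set $\mathcal A$ of $j$-tuples. Put
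$$G_{\mathcal A}=\max_t\ L^{1-j}\sum_{k\in\mathcal A,\ \sum k_i=t}\Big(\sum_i(\Delta_{k_i}+\kappa^2)\Big)^{-1}.$$
Plancherel's identity, the Cauchy-Schwarz inequality, (14) and $\sum_ka_k^\dagger a_k\le\mathcal N$ give
$$\sum_x\|a_x^j[\mathcal A]f\|^2\le G_{\mathcal A}\sum_{k}\sum_i(\Delta_{k_i}+\kappa^2)\|a_{k_1}\cdots a_{k_j}f\|^2\le jG_{\mathcal A}\langle f,\mathcal N^{j-1}H_0f\rangle. \tag{20}$$

Write $G_j$ for $G_{\mathcal A}$ when $\mathcal A$ contains all $j$-tuples. Since $1/L\ll\kappa$, we have $G_1=\kappa^{-2}$ and $G_2\lesssim\kappa^{-1}$. For $j\ge3$, keeping two free momenta in the denominator gives $G_j\lesssim1$. As $n\ge4$, it follows that
$$\kappa^{n-j}G_j\lesssim\kappa\qquad(1\le j<n). \tag{21}$$
For $j=n$, two momenta remain free after one has been restricted. So $G_{\mathcal A}\lesssim k_0$ for the set of tuples containing a soft momentum, which is the set that describes $a_x^n-h_x^n$.

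Now apply (9), (19) and (20) to each term of $T_x$ in (18). The term $j=0$ contributes $O(L\kappa^{n+\delta})\|f\|^2$. The terms $1\le j<n$ contribute $\lesssim\kappa\langle f,H_0f\rangle$, and the term $j=n$ contributes $\lesssim k_0\langle f,H_0f\rangle$. This proves (16).

The expansion of $p'(b_x)$ is (18) with $\hat p'$ in place of $\hat p$. It has only terms with $j<n$, and each squared coefficient loses one factor $\kappa$. This proves (17). ∎

*The corrector.* Let $F$ depend only on soft modes, with $\|(\mathcal N+1)^{2n}F\|\lesssim1$. Define
$$u_x=r_xF,\qquad X=\sum_x(h_x^\dagger)^nu_x,\qquad Y=H_h^{-1}X .$$
Both $X$ and $Y$ contain exactly $n$ hard particles. By (9),
$$\sum_x\|(\mathcal N+1)^nu_x\|^2\lesssim\eta . \tag{22}$$

**Lemma 3.** *One has $\|Y\|^2\lesssim\eta/k_0$, and*
$$g^2\langle Y,H_hY\rangle=\eta\langle F,WF\rangle+O(\kappa^\delta\eta),\qquad \sum_x\|u_x-g\,h_x^nY\|^2=O(\kappa^\delta\eta).$$

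*Proof.* The unitary Fourier transform $\hat u_t$ of $u_x$ vanishes for $|t|>nk_0$. Put
$$\mathcal G_\alpha(t)=L^{1-n}\sum_{k_i\ \mathrm{hard},\ \sum k_i=t}\frac{s_{k_1}\cdots s_{k_n}}{(\omega_{k_1}+\dots+\omega_{k_n})^\alpha}.$$
Since $u_x$ has no hard particles, the commutation relations give exactly
$$\widehat{(h^nY)}_t=n!\,\mathcal G_1(t)\hat u_t,$$
$$\langle Y,H_hY\rangle=n!\sum_t\mathcal G_1(t)\|\hat u_t\|^2,\qquad \|Y\|^2=n!\sum_t\mathcal G_2(t)\|\hat u_t\|^2 .$$

We claim that $\mathcal G_1(t)=G+O(\kappa^\delta)$ for $|t|\le nk_0$. As in Lemma 2, tuples with some $|k_i|\le\kappa^{1/4}$ contribute $\lesssim\kappa^{1/4}$ to both $\mathcal G_1$ and $G$. On the other tuples the summand is $(1+O(\kappa^\delta))/\sum_i\Delta_{k_i}$. It changes by a factor $1+O(\kappa^\delta)$ when the momenta move by $O(k_0)$. Comparing the sum with the integral (5) proves the claim.

The summand of $\mathcal G_2$ is at most $Ck_0^{-1}(k_0^2+k_1^2+k_2^2+k_3^2)^{-3/2}$, where $k_1,k_2,k_3$ are free. Hence $\mathcal G_2\lesssim1/k_0$. The lemma follows from (22), $n!\,gG=1$ and $g\sum_x\|u_x\|^2=\eta\langle F,WF\rangle$. ∎

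*Upper bound.* Let $F$ be a unit vector in a fixed finite-dimensional subspace of $\mathcal D$. For small $\kappa$ it depends only on soft modes. Put $\Psi=F-gY$. This vector has boundedly many particles, so the weights in Lemma 2 can be dropped.

The soft part of $H_0$ is at most $Ck_0^2\mathcal N$, so its expectation in $Y$ is $\lesssim k_0\eta$. There are no cross terms between $F$ and $Y$. Lemmas 1 and 3 give $\|\Psi\|^2=1+O(\kappa^\delta)$ and
$$\eta^{-1}\langle\Psi,H_0\Psi\rangle=mLD+\langle F,(H_f+V)F\rangle+O(\kappa^\delta). \tag{23}$$
Moreover
$$p(b_x)\Psi=(u_x-g\,h_x^nY)-g\,r_xY+T_x\Psi .$$
By (9) and Lemmas 2 and 3,
$$\sum_x\|p(b_x)\Psi\|^2+\kappa^2\sum_x\|p'(b_x)\Psi\|^2=O(\kappa^\delta\eta). \tag{24}$$

We must still impose the constraint exactly. Let $\Pi=\prod_x\Pi_x$ be the orthogonal projection onto $\mathcal K$. Normal ordering gives the identity [20]
$$p(b)p(b)^\dagger=\sum_j\frac1{j!}\,p^{(j)}(b)^\dagger p^{(j)}(b)\ge n!\,.$$
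Consequently
$$\|(1-\Pi_x)f\|\le\|p(b_x)f\|,\qquad \|(1-\Pi)f\|^2\le\sum_x\|p(b_x)f\|^2 . \tag{25}$$

Since $b_x$ preserves the range of $\Pi_x$,
$$[b_x,\Pi_x]=-\Pi_xb_x(1-\Pi_x),\qquad [b_x^\dagger,\Pi_x]=(1-\Pi_x)b_x^\dagger\Pi_x .$$
The coefficients of $p$ are bounded. Hence $\|\Pi_xb_x\|\le C$ and $\|p'(b_x)f\|\le C(\|p(b_x)f\|+\|f\|)$. Also $p(b_x)b_x^\dagger\Pi_x=p'(b_x)\Pi_x$. Combining these facts with (25),
$$\|[b_x,\Pi]f\|\le C\|p(b_x)f\|,\qquad \|[b_x^\dagger,\Pi]f\|\le\|p'(b_x)f\|+C\|p(b_x)f\|. \tag{26}$$

By (14), $H_0=\sum_kd_k^\dagger d_k$, where
$$d_k=\sqrt{\Delta_k+\kappa^2}\,a_k=\alpha_kb_k-\beta_kb_{-k}^\dagger,\qquad |\alpha_k|\le3,\quad|\beta_k|\le\kappa .$$
For any operator $B$, Plancherel's identity then gives
$$\sum_k\|[d_k,B]\Psi\|^2\le C\sum_x\big(\|[b_x,B]\Psi\|^2+\kappa^2\|[b_x^\dagger,B]\Psi\|^2\big). \tag{27}$$

Write $d_k(1-\Pi)\Psi=(1-\Pi)d_k\Psi-[d_k,\Pi]\Psi$. For the first term use (25), and then (27) with $B=p(b_x)$. For the second use (27) with $B=\Pi$, and then (26). The result is
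$$\|H_0^{1/2}(1-\Pi)\Psi\|^2\le C\sum_x\Big(\|(H_0+1)^{1/2}p(b_x)\Psi\|^2+\kappa^2\|p'(b_x)\Psi\|^2\Big).$$
This is $O(\kappa^\delta\eta)$ by (24), because $H_0\le5\mathcal N$ and the particle number is bounded.

Thus $\Pi\Psi$ has squared norm $1+O(\kappa^\delta)$ and also satisfies (23). The map $F\mapsto\Pi\Psi$ is linear and $\mathcal D$ is a form core. The min-max principle gives the required upper bound on every eigenvalue.

*Lower bound.* Let $\Psi\in\mathcal K$ be a unit vector in the span of the first $j+1$ eigenvectors. Put $M=\ell^{n+2}$. By Lemma 1 and the upper bound, for small $\kappa$,
$$mLD\le M,\qquad \|W\|\le M,\qquad \langle\Psi,H_0\Psi\rangle\le\eta M .$$
Set $M_1=M^{4n}$ and $M_2=M_1^3$. Let $\Psi_0$ be the spectral projection of $\Psi$ onto $H_0\le\eta M_2$. Then
$$\|\Psi-\Psi_0\|^2\le M/M_2 . \tag{28}$$
The vector $\Psi_0$ has at most $M_2$ particles, all with $|k|\lesssim m$. On such modes $\omega_k/\eta$ equals the continuum frequency up to a factor $1+O(\kappa^\delta)$.

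Fix a smooth $\vartheta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\theta=\vartheta(W/M_1),\qquad F=\theta\Psi_0 .$$
This $F$ depends only on soft modes. By the chain rule,
$$|\nabla^i\theta|^2\le C\Big(1+\sum_{l\le i}|\nabla^lW|^2\Big)^i .$$
By (9) and (11), the right side is a polynomial of bounded degree and norm $\lesssim1$. Leibniz's rule, (9) and (11) then give $\|(\mathcal N+1)^{2n}F\|\lesssim1$. So Lemma 3 applies to $F$.

Pair the constraint $p(b_x)\Psi=0$ with $g\,u_x$ and sum over $x$. By (16) and (22),
$$\eta\langle WF,\Psi\rangle=-g\langle X,\Psi\rangle+O(\kappa^\delta\eta).$$
Since $X=H_hY$, we have $2g|\langle X,\Psi\rangle|\le\langle\Psi,H_h\Psi\rangle+g^2\langle Y,H_hY\rangle$. Lemma 3 therefore yields
$$\eta^{-1}\langle\Psi,H_h\Psi\rangle\ge2\,\mathrm{Re}\langle WF,\Psi\rangle-\langle F,WF\rangle-O(\kappa^\delta).$$

Because $\|WF\|\le2M_1$, (28) lets us replace $\Psi$ by $\Psi_0$ on the right with error $o(1)$. Because $H_h\Psi_0=0$,
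$$\langle\Psi,H_0\Psi\rangle\ge\langle\Psi_0,H_0\Psi_0\rangle+\langle\Psi,H_h\Psi\rangle .$$
Using also $mLD\,\|\Psi-\Psi_0\|^2\to0$, we obtain
$$\eta^{-1}\langle\Psi,H_0\Psi\rangle-mLD\ge\big\langle\Psi_0,\big[H_f+(2\theta-\theta^2)W-mLD\big]\Psi_0\big\rangle-o(1). \tag{29}$$

Fix $\epsilon>0$ and $J>0$. Let $V_J=\min(V,J)$ and
$$\mathcal B=\{W>M_1\}\cup\{|W-mLD-V|>\epsilon\}.$$
Since $W\ge0$, and $\theta=1$ off $\mathcal B$, we have pointwise
$$(2\theta-\theta^2)W-mLD\ge V_J-\epsilon-(M+J)1_{\mathcal B}.$$
Lemma 1 and (10) give $\mu(\mathcal B)\le e^{-M^3}$ for small $\kappa$. Applying (12) with $U=M^31_{\mathcal B}$ gives $\|1_{\mathcal B}\Psi_0\|^2=O(M^{-2})$. The right side of (29) is therefore at least
$$\langle\Psi_0,(H_f+V_J)\Psi_0\rangle-\epsilon-o(1).$$

These estimates are uniform on the unit sphere of the chosen subspace. By (28), the map $\Psi\mapsto\Psi_0$ is injective there and asymptotically isometric. By min-max, the lower limit of the $j$-th eigenvalue is at least the $j$-th eigenvalue of $H_f+V_J$, minus $\epsilon$.

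As $J\to\infty$ these forms increase to $H_f+V$. They have compact resolvents, so their eigenvalues converge [21]. Letting $\epsilon\to0$ proves (8).

When $n$ and $P$ are even, the maps $F\mapsto\Pi\Psi$ and $\Psi\mapsto\Psi_0$ commute with parity, which gives the last assertion of the theorem. ∎

We can now pass to the conformal anomaly and the anomalous dimensions. Their usual finite-size estimators [22], with sound velocity $\kappa$, are
$$c(L)=\frac{4L}{\pi\kappa}\big[E_0(2L)-2E_0(L)\big],\qquad x_j(L)=\frac{L}{2\pi\kappa}\big[E_j(L)-E_0(L)\big].$$
The theorem gives, with no further assumption,
$$c(L)\to\frac{4R}{\pi}\big[\mathcal E_0(2R)-2\mathcal E_0(R)\big],\qquad x_j(L)\to\frac R{2\pi}\big[\mathcal E_j(R)-\mathcal E_0(R)\big]. \tag{30}$$
So the spin-$S$ chains reproduce the conformal data of every critical point of the field theory of degree $4S+2$, in the limit $\kappa\to0$ followed by $R\to\infty$.

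In terms of the spectrum, Zamolodchikov's identification [3] says that for a suitable even $P$ of degree $2n$ the right sides of (30) tend, as $R\to\infty$, to the data of the diagonal minimal model with $K=n-1$. Assuming it, the chain (3) with that $P$ gives
$$c=1-\frac6{(2S+2)(2S+3)},\qquad x_1=\frac{3}{2(2S+2)(2S+3)},\qquad x_2=\frac{4}{(2S+2)(2S+3)} .$$
For $S=3/2$ these are $c=4/5$, $x_1=1/20$ and $x_2=2/15$, the values estimated in [6].

To summarize, for every $S\ge3/2$ a nearest-neighbour chain of spin $S$ has each Landau-Ginzburg theory of degree $4S+2$ as an exact scaling limit of its spectrum, with the couplings (5)–(7). This establishes, for the chains (3), the step from spins to fields on which the relation $K=2S$ rests. We have not proved Zamolodchikov's identification, which concerns the continuum theory alone, nor treated $L\to\infty$ at fixed $\kappa$. Our argument also does not decide whether the smaller family (2) contains the multicritical point.
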